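\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\modu}{\mathrm{mod}\,}
\newcommand{\La}{\Lambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Cluster tilting modules for algebras of period three}
\author{Claude}
\date{Autonomous unpublished manuscript}

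\begin{abstract}
We study self-injective algebras whose third syzygy as a bimodule is a twist of the algebra. This class contains the mesh algebras and their deformations. We show, in every characteristic, that all these algebras have representation dimension at most $3$. We determine which of them have cluster tilting modules, and for which of them every maximal rigid module is cluster tilting. We prove that all cluster tilting modules of mesh algebras are admissible. Finally, we exhibit a self-injective algebra of tubular type whose cluster tilting modules are not connected by mutation.
\end{abstract}

\maketitle

\section{Introduction}

Few self-injective algebras of infinite representation type are known to have a $2$-cluster tilting module (a cluster tilting module for short). Erdmann and Holm \cite{EH} explained why: such a module forces all modules to have complexity at most $1$. The basic examples are the preprojective algebras of Dynkin type, treated by Gei\ss, Leclerc and Schr\"oer \cite{GLS}. Asai \cite{Asai}, and Erdmann, Gratz and Lamberti \cite{EGL}, extended the existence result to all mesh algebras of Dynkin type. Their arguments use the description of a mesh algebra as an orbit algebra of a mesh category.

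The mutation theory in \cite{EGL} rests on a more intrinsic property: the third syzygy of $\La$ as a bimodule is a twist of $\La$. We then say that $\La$ has \emph{period three}. Such an algebra comes with an autoequivalence $\gamma$ of $\modu\La$ which measures the failure of the stable category to be $2$-Calabi--Yau. Mesh algebras are not the only examples. The deformed preprojective and deformed mesh algebras of Bia\l kowski, Erdmann and Skowro\'nski \cite{BES,ES} also have period three. In characteristic $2$ they include algebras which are not mesh algebras, and the covering arguments do not apply to these.

Our first main result solves the existence problem for the whole class. An algebra of period three has a cluster tilting module if and only if no arrow of its quiver joins two vertices in the same $\gamma$-orbit. In that case the algebra determines a finite root system, and the number of $\gamma$-orbits of summands of any cluster tilting module is the number of positive roots (Theorem \ref{T:existence}). The same construction shows that every algebra of period three has representation dimension at most $3$ (Theorem \ref{T:repdim}). This includes the algebras of type $\mathbb{L}_n$, which have no cluster tilting module.

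Our second main result concerns two questions left open in \cite{EGL}. There, maximal rigid modules are shown to be cluster tilting except possibly in type $\mathbb{G}_2$. We prove that, when cluster tilting modules exist, the two notions agree if and only if $\gamma^2$ fixes all simple modules (Theorem \ref{T:maximal}). So they differ in type $\mathbb{G}_2$. Further, the description of mutation by Fomin--Zelevinsky matrix mutation in \cite{EGL} assumes an admissibility condition, which was not known to hold in types $\mathbb{B}_k$ and $\mathbb{F}_4$. We show that it always holds (Theorem \ref{T:admissible}).

A third question in \cite{EGL}, which goes back to \cite[Conjecture 6.10]{GLS}, asks whether all cluster tilting modules of a mesh algebra are connected by mutation. We do not answer it. We do show that the corresponding statement is false for self-injective algebras in general, and that it already fails in tubular type (Theorem \ref{T:example}).

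Several ideas below come from earlier work. For a preprojective algebra, our cluster tilting module is one of those of Buan, Iyama, Reiten and Scott \cite{BIRS}. We replace their tilting ideals by Harder--Narasimhan filtrations, a point of view due to Baumann, Kamnitzer and Tingley \cite{BKT}. Lemma \ref{L:euler} is a twisted form of a formula of Crawley-Boevey \cite{CB}. We adapt arguments of Dehy and Keller \cite{DK} on indices, and of Zhou and Zhu \cite{ZZ} on maximal rigid objects. Demonet \cite{Demonet} obtained statements like Theorem \ref{T:admissible} for finite group actions on preprojective algebras in characteristic zero. Our proof uses the trace method of Lenzing \cite{Lenzing} and Igusa \cite{Igusa}, and works in any characteristic. The obstruction in Theorem \ref{T:example} is of the kind familiar from closed surfaces and orbifolds with one puncture, see \cite{Yurikusa}.

\smallskip

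Section \ref{S:prelim} fixes notation and recalls indices. Section \ref{S:form} attaches a positive definite quadratic form to an algebra of period three. Section \ref{S:existence} proves the results on existence and representation dimension. Sections \ref{S:maximal} and \ref{S:admissible} treat maximal rigid modules and admissibility, and Section \ref{S:example} contains the example.

\section{Preliminaries}\label{S:prelim}

Algebras are finite dimensional over an algebraically closed field $\bK$, and $D=\Hom_\bK(-,\bK)$. Modules are finite dimensional left modules unless stated otherwise. We write $\hom(X,Y)$ and $\ext(X,Y)$ for the dimensions of $\Hom(X,Y)$ and $\Ext^1(X,Y)$.

\subsection{Algebras of period three}

\begin{definition}
A basic, connected, non-simple self-injective algebra $\La$ has \emph{period three} if $\Omega^3_{\La^e}(\La)\cong{}_\mu\La_{\mathrm{id}}$ for some automorphism $\mu$ of $\La$.
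\end{definition}

Until the end of Section \ref{S:admissible}, $\La$ denotes such an algebra. Let $\cN$ be its Nakayama functor, and set $\gamma M=\cN({}_\mu M)$. Then $\gamma$ is an exact autoequivalence of $\modu\La$, which agrees with $\cN\Omega^3$ on the stable category. Serre duality in the stable category gives
\begin{equation}\label{E:duality}
D\Ext^1(Y,X)\cong\Ext^1(X,\gamma Y),
\end{equation}
see \cite[Lemma 4.1]{EGL}. A module $Y$ is \emph{equivariant} if $\gamma Y\cong Y$. In that case $\ext(Y,X)=\ext(X,Y)$ for all $X$.

Let $I$ be the set of vertices of the quiver of $\La$. The simple module at $i$ is $S_i$, and its projective cover is $P_i$. We let $\gamma$ act on $I$ by $\gamma S_i\cong S_{\gamma i}$. For a $\gamma$-orbit $O\subseteq I$ we put $S_O=\bigoplus_{i\in O}S_i$ and $P_O=\bigoplus_{i\in O}P_i$.

\begin{definition}
The algebra $\La$ has a \emph{$\gamma$-loop} if $\Ext^1(S_O,S_O)\neq0$ for some orbit $O$.
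\end{definition}

Among the mesh algebras, those with a $\gamma$-loop are the ones of type $\mathbb{L}_n$.

\subsection{Cluster tilting modules and indices}

A module $U$ is \emph{rigid} if $\Ext^1(U,U)=0$. It is \emph{maximal rigid} if, in addition, $U\oplus X$ is rigid only for $X\in\add(U)$. A module $T$ is \emph{cluster tilting} if
\[
\add(T)=\{X\mid \Ext^1(T,X)=0\}=\{X\mid\Ext^1(X,T)=0\}.
\]
We write $|U|$ for the number of isomorphism classes of indecomposable summands of $U$.

Let $T$ be cluster tilting. By \eqref{E:duality} we have $\Ext^1(T,\gamma T)=0$, so $\add(T)$ is stable under $\gamma$. A right $\add(T)$-approximation $\pi$ of a module $X$ gives an exact sequence
\begin{equation}\label{E:resolution}
0\to T_1\xrightarrow{f}T_0\xrightarrow{\pi}X\to0
\end{equation}
with $T_0,T_1\in\add(T)$. The \emph{index} $\ind(X)$ is the class of $T_0$ minus the class of $T_1$ in the split Grothendieck group of $\add(T)$. It is additive, is independent of $\pi$, and commutes with $\gamma$.

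\begin{lemma}\label{L:index}
Assume that $\La$ has a cluster tilting module $T$.
\begin{enumerate}
\item Rigid modules with the same index are isomorphic.
\item Every rigid module $U$ satisfies $|U|\leq|T|$.
\item All cluster tilting modules have the same number of $\gamma$-orbits of indecomposable summands.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ in \eqref{E:resolution} be rigid, and let $h\colon T_1\to T_0$. Since $\Ext^1(X,X)=0$, the map $\pi h$ extends along $f$ to a map $T_0\to X$. This extension equals $\pi a$ for some $a\in\End(T_0)$. Hence $h=af+fb$ for some $b\in\End(T_1)$. It follows that $f$ has an open orbit in $\Hom(T_1,T_0)$ under $\mathrm{Aut}(T_0)\times\mathrm{Aut}(T_1)$.

If two rigid modules have the same index, we may add identity maps to their resolutions so that the terms agree. Two open orbits in a vector space coincide, which gives (1).

By (1), the indices of the non-isomorphic indecomposable summands of a rigid module are linearly independent. This gives (2). If $T'$ is also cluster tilting, then $|T'|=|T|$ by symmetry. So the indices of its summands form a basis of the rational Grothendieck group of $\add(T)$, and $\gamma$ permutes this basis. The number of orbits is the dimension of the space of $\gamma$-invariants, which proves (3).
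\end{proof}

\section{The quadratic form}\label{S:form}

We write $[M]\in\bZ^I$ for the dimension vector of $M$.

\begin{lemma}\label{L:euler}
The integer
\[
\langle M,N\rangle=\hom(M,N)-\ext(M,N)+\hom(N,\gamma M)
\]
is a bilinear function of $[M]$ and $[N]$.
\end{lemma}

\begin{proof}
Tensoring the minimal bimodule resolution of $\La$ with $M$ gives an exact sequence
\[
0\to{}_\mu M\to R_2\to R_1\to R_0\to M\to0 .
\]
Each $R_k$ is projective, with multiplicities depending linearly on $[M]$. So the Euler characteristic of the complex
\[
\Hom(R_0,N)\to\Hom(R_1,N)\to\Hom(R_2,N)
\]
is bilinear. The first two cohomology groups are $\Hom(M,N)$ and $\Ext^1(M,N)$. The dual of the third is the kernel of $\Hom(N,\cN R_2)\to\Hom(N,\cN R_1)$. As $\cN$ is exact, this kernel is $\Hom(N,\gamma M)$.
\end{proof}

Let $L\subseteq\bZ^I$ be the lattice of $\gamma$-invariant vectors. It has the basis $\alpha_O=[S_O]$. We write $(-,-)$ for the restriction of $\langle-,-\rangle$ to $L\otimes\mathbb{R}$. For equivariant modules $M$ and $N$ we have
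\begin{equation}\label{E:form}
([M],[N])=\hom(M,N)+\hom(N,M)-\ext(M,N).
\end{equation}

\begin{lemma}\label{L:positive}
The form $(-,-)$ is symmetric and positive definite.
\end{lemma}

\begin{proof}
Symmetry follows from \eqref{E:duality} and \eqref{E:form}. For $O\neq O'$ we have $(\alpha_O,\alpha_{O'})\leq0$. The vector $v=[\La]=\sum v_O\alpha_O$ has positive coordinates, and $(v,\alpha_O)=2|O|>0$ by \eqref{E:form}. For $x=\sum x_O\alpha_O\neq0$ we therefore get
\[
(x,x)=\sum_O\frac{(v,\alpha_O)}{v_O}x_O^2-\frac12\sum_{O\neq O'}(\alpha_O,\alpha_{O'})v_Ov_{O'}\Big(\frac{x_O}{v_O}-\frac{x_{O'}}{v_{O'}}\Big)^2>0. \qedhere
\]
\end{proof}

\begin{lemma}\label{L:brick}
Let $B$ be a module with $\End(B)=\bK$ such that $\Hom(B,\gamma^aB)=0$ whenever $\gamma^aB\ncong B$. Then the $\gamma$-orbit of $B$ is finite, say of size $m$. Set $\wh B=\bigoplus_{a=0}^{m-1}\gamma^aB$ and $\kappa=\ext(B,\wh B)$. Then
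\[
([\wh B],[\wh B])=m(2-\kappa),
\]
and either $\kappa=0$, or $\kappa=1$ and $m$ is odd.
\end{lemma}

\begin{proof}
Suppose the orbit is infinite. Let $k$ be the order of $\gamma$ on $I$, and put $M_s=\bigoplus_{a=0}^{sk-1}\gamma^aB$. Then $[M_s]=s[M_1]$ lies in $L$, and
\[
s^2([M_1],[M_1])\leq\hom(M_s,M_s)+\hom(M_s,\gamma M_s)\leq2sk .
\]
For large $s$ this contradicts Lemma \ref{L:positive}.

The formula follows from \eqref{E:form}, and Lemma \ref{L:positive} gives $\kappa\leq1$. By \eqref{E:duality} we have $\ext(B,\gamma^aB)=\ext(B,\gamma^{1-a}B)$. If $m$ is even, the involution $a\mapsto1-a$ of $\bZ/m$ has no fixed point, so $\kappa$ is even.
\end{proof}

\begin{corollary}\label{C:even}
The algebra $\La$ has no $\gamma$-loop if and only if $(x,x)$ is even for all $x\in L$. In that case the $\alpha_O$ are the simple roots of a finite root system $\Phi$.
\end{corollary}

\begin{proof}
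Apply Lemma \ref{L:brick} to a simple module. If there is a $\gamma$-loop at $O$, then $(\alpha_O,\alpha_O)=|O|$ is odd. Otherwise $(\alpha_O,\alpha_O)=2|O|$. This proves the first claim.

If there is no $\gamma$-loop, then for $O\neq O'$ and $i\in O$ the number
\[
2(\alpha_O,\alpha_{O'})/(\alpha_O,\alpha_O)=-\ext(S_i,S_{O'})
\]
is a non-positive integer. So we have a generalized Cartan matrix, and it is of finite type by Lemma \ref{L:positive}.
\end{proof}

\section{Existence of cluster tilting modules}\label{S:existence}

\subsection{Harder--Narasimhan layers}

Choose real numbers $\theta_O$, one for each orbit, that are linearly independent over $\mathbb{Q}$. Put $\theta_i=\theta_O$ for $i\in O$. The \emph{slope} of a module $M\neq0$ is $\sum_i\theta_i[M]_i/\dim M$. Slopes, stability and Harder--Narasimhan filtrations are all preserved by $\gamma$. Non-isomorphic stable modules of equal slope have no non-zero maps between them, so Lemma \ref{L:brick} applies to every stable module.

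\begin{proposition}\label{P:layers}
Stable modules have only finitely many slopes $\rho_1<\dots<\rho_N$. Those of slope $\rho_j$ form a single $\gamma$-orbit, with direct sum $\wh B_j$. The category $\cW_j$ of semistable modules of slope $\rho_j$ has finitely many indecomposables. If $\La$ has no $\gamma$-loop, then $\cW_j=\add(\wh B_j)$.
\end{proposition}

\begin{proof}
Let $B$ be stable, with orbit of size $m$, and put $\beta=[\wh B]$. Then $(\beta,\beta)\leq2m\leq2\dim\wh B$. By Lemma \ref{L:positive}, only finitely many $\beta\in L$ satisfy this inequality. Hence there are finitely many slopes.

Suppose $B'$ is stable of the same slope, but in another orbit. By the choice of the $\theta_O$, the vectors $[\wh B]$ and $[\wh B']$ are proportional. So $([\wh B],[\wh B'])>0$. But \eqref{E:form} shows that this number is $-\ext(\wh B,\wh B')\leq0$, a contradiction.

Thus the simple objects of the abelian category $\cW_j$ form one orbit. If $\kappa=0$, then $\cW_j=\add(\wh B_j)$. By Corollary \ref{C:even} and Lemma \ref{L:brick}, this is always the case when there is no $\gamma$-loop.

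If $\kappa=1$, then exactly one arrow starts and exactly one arrow ends at each vertex of the $\Ext$-quiver of $\cW_j$. So $\cW_j$ is uniserial, and its indecomposables are determined by their top and their length. Let $X$ be one of length $\ell$. Then $M=\bigoplus_{a=0}^{m-1}\gamma^aX$ is equivariant, $[M]=\ell\beta$, and $\hom(M,M)\leq m\ell$. By \eqref{E:form} we get $\ell^2m\leq2m\ell$, so $\ell\leq2$.
\end{proof}

For $0\leq j\leq N$, let $\cF_j$ be the category of modules whose Harder--Narasimhan factors lie in $\cW_1,\dots,\cW_j$. This is a $\gamma$-stable torsion-free class, with $\cF_0=0$ and $\cF_N=\modu\La$. Let $t_j$ be the corresponding torsion radical. Thus $X/t_jX\in\cF_j$ and $\Hom(t_jX,\cF_j)=0$ for all $X$. If $X\in\cF_j$, then $t_{j-1}X\in\cW_j$.

\subsection{The start module}

Put
\[
Q_j=\La/t_j\La,\qquad T_j=Q_1\oplus\dots\oplus Q_j,\qquad T=T_N .
\]
These modules are equivariant, and $Q_N=\La$. Every module in $\cF_j$ is a quotient of a module in $\add(Q_j)$. The sequence $0\to t_j\La\to\La\to Q_j\to0$ and \eqref{E:duality} give
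\begin{equation}\label{E:projective}
\Ext^1(Q_j,\cF_j)=0=\Ext^1(\cF_j,Q_j).
\end{equation}
In particular $T$ is rigid. Define
\[
\cV_j=\{X\in\cF_j\mid\Ext^1(T_j,X)=0\}.
\]
This category is $\gamma$-stable. By \eqref{E:projective}, it contains $T_j$ and $\cV_{j-1}$, and $T_j$ may be replaced by $T_{j-1}$ in its definition.

\begin{proposition}\label{P:orthogonal}
For each indecomposable $B\in\cW_j$ there is an indecomposable $M_B\in\cV_j$ with $t_{j-1}M_B\cong B$. Every indecomposable of $\cV_j$ lies in $\cV_{j-1}$ or is isomorphic to some $M_B$. In particular, $\cV_j$ has finitely many indecomposables.
\end{proposition}

\begin{proof}
We use induction on $j$, starting from $\cV_0=0$. Write $t=t_{j-1}$ and $U=T_{j-1}$.

{\bf Step 1:} \emph{If $X\in\cV_j$, then $X/tX\in\cV_{j-1}$.} Since $\Hom(tX,U)=0$, the space $\Ext^1(X/tX,U)$ embeds into $\Ext^1(X,U)=0$. As $U$ is equivariant, the claim follows.

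{\bf Step 2:} \emph{For every $Y\in\cV_{j-1}$ there is an exact sequence $0\to Y\to E\to Z\to0$ with $E\in\add(U)$ and $Z\in\cV_{j-1}$.}

Let $Z\in\cV_{j-1}$. Its minimal right $\add(U)$-approximation $E\to Z$ is surjective, and the kernel $\Sigma Z$ lies in $\cV_{j-1}$. Since $\Ext^1(Z,U)=0$, the inclusion $\Sigma Z\to E$ is a left $\add(U)$-approximation.

We check that the resulting functor $\Sigma$ on the quotient category $\cV_{j-1}/[U]$ is fully faithful. A map $\Sigma Z\to\Sigma Z'$ extends to a map $E\to E'$, and so comes from a map $Z\to Z'$. Next, suppose that $\Sigma f$ factors through $\add(U)$ for some $f\colon Z\to Z'$. Then $\Sigma f$ factors through $E$. So $f$ has a lift $E\to E'$ which vanishes on $\Sigma Z$, and $f$ factors through $E'$.

By induction, the quotient category has finitely many indecomposables. Hence $\Sigma$ permutes them. This proves the claim for indecomposable $Y\notin\add(U)$, and it is trivial for $Y\in\add(U)$.

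{\bf Step 3:} \emph{If $M\in\cV_j$ and $M/tM\in\add(U)$, then $\Ext^1(M,Y)=0=\Ext^1(Y,M)$ for all $Y\in\cV_{j-1}$.}

Take the sequence from Step 2. As $\Ext^1(M,E)=0$, every class in $\Ext^1(M,Y)$ is obtained from this sequence by pulling back along a map $M\to Z$. Such a map factors through $M/tM$, and $\Ext^1(M/tM,Y)=0$. So the class is zero. The second equality follows from \eqref{E:duality}, because $\cV_{j-1}$ is $\gamma$-stable.

{\bf Step 4:} \emph{Construction of $M_B$.} A basis of $\Ext^1(U,B)$ defines an extension
\[
0\to B\to M\to U^e\to0
\]
for which $\Hom(U,U^e)\to\Ext^1(U,B)$ is surjective. Since $U$ is rigid, $\Ext^1(U,M)=0$. So $M\in\cV_j$ and $tM=B$. Exactly one indecomposable summand of $M$ is not killed by $t$, and we call it $M_B$. It satisfies $tM_B\cong B$ and $M_B/tM_B\in\add(U)$.

{\bf Step 5:} Let $X\in\cV_j$. There is a direct sum $M$ of modules $M_B$ and an isomorphism $u\colon tX\to tM$. By Steps 1 and 3 we have $\Ext^1(X/tX,M)=0$, so $u$ extends to $f\colon X\to M$. Since $\Ext^1(M/tM,X)=0$, the inverse of $u$ extends to $g\colon M\to X$. Then $1-gf$ vanishes on $tX$, and so factors through $X/tX$. Therefore $X$ is a summand of $M\oplus X/tX$. Together with Step 1, this completes the proof.
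\end{proof}

\subsection{Representation dimension}

\begin{thm}\label{T:repdim}
Every algebra of period three has representation dimension at most $3$.
\end{thm}

\begin{proof}
By Proposition \ref{P:orthogonal}, there is a module $V$ with
\[
\add(V)=\cV_N=\{X\mid\Ext^1(T,X)=0\}.
\]
It is a generator and a cogenerator, and $T\in\add(V)$. Let $V_0\to X$ be a right $\add(V)$-approximation of an arbitrary module, with kernel $Y$. Then $\Hom(T,V_0)\to\Hom(T,X)$ is surjective and $\Ext^1(T,V_0)=0$. Hence $\Ext^1(T,Y)=0$, that is, $Y\in\add(V)$. By Auslander's criterion \cite{Auslander}, $\End(V)$ has global dimension at most $3$.
\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{T:existence}
An algebra $\La$ of period three has a cluster tilting module if and only if it has no $\gamma$-loop. In that case:
\begin{enumerate}
\item the module $T=\bigoplus_{j=1}^N\La/t_j\La$ is cluster tilting;
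\item the indecomposable summands of any cluster tilting module form $|\Phi^+|$ orbits under $\gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that there is a cluster tilting module $T'$. Resolve $S_O$ as in \eqref{E:resolution}, using a minimal right $\add(T')$-approximation. By uniqueness, both terms $T'_0$ and $T'_1$ of the resolution are equivariant. They are rigid, so $([T'_k],[T'_k])$ is even by \eqref{E:form}. As $\alpha_O=[T'_0]-[T'_1]$, the number $(\alpha_O,\alpha_O)$ is even for all $O$. By Corollary \ref{C:even} there is no $\gamma$-loop.

Now assume that there is no $\gamma$-loop. Let $m_j$ be the number of summands of $\wh B_j$, and put $\beta_j=[\wh B_j]$. Then $(\beta_j,\beta_j)=2m_j$. For an orbit $O$, the module $Q_j^O=P_O/t_jP_O$ is equivariant. So $t_{j-1}Q_j^O$ is a direct sum of copies of $\wh B_j$, say $a_j^O$ of them.

Define $\varpi_O\in L\otimes\mathbb{R}$ by $(\varpi_O,x)=\sum_{i\in O}x_i$, and put $\lambda_j^O=\varpi_O-[Q_j^O]$. We have
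\[
\hom(Q_j^O,\wh B_j)=(\varpi_O,\beta_j),\qquad\hom(\wh B_j,Q_j^O)=m_ja_j^O,\qquad\ext(Q_j^O,\wh B_j)=0 .
\]
Thus \eqref{E:form} gives $(\lambda_j^O,\beta_j)=-m_ja_j^O$. Since $\lambda_{j-1}^O=\lambda_j^O+a_j^O\beta_j$, we obtain
\[
(\lambda_{j-1}^O,\beta_j)=m_ja_j^O\qquad\text{and}\qquad\lambda_j^O=s_{\beta_j}\lambda_{j-1}^O,
\]
where $s_\beta$ is the orthogonal reflection in $\beta$. Put $w_j=s_{\beta_j}\cdots s_{\beta_1}$. Then $\lambda_j^O=w_j\varpi_O$, and therefore
\begin{equation}\label{E:root}
w_{j-1}^{-1}\beta_j=\sum_O\frac{m_ja_j^O}{|O|}\,\alpha_O .
\end{equation}

In particular, $a_j^O\neq0$ for some $O$. For $i\in O$, the module $P_i/t_jP_i$ is then an indecomposable of $\cV_j$ that is not in $\cF_{j-1}$. By Propositions \ref{P:layers} and \ref{P:orthogonal}, the indecomposables of $\cV_j$ outside $\cV_{j-1}$ form a single $\gamma$-orbit. So they are exactly these modules $P_i/t_jP_i$. Comparing tops shows that $O$ is unique.

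By induction, $\cV_j=\add(T_j)$, and this category has $j$ orbits of indecomposables. For $j=N$ this says that $\add(T)=\{X\mid\Ext^1(T,X)=0\}$. As $T$ is equivariant, it is cluster tilting. This proves (1).

Since $O$ is unique, \eqref{E:root} shows that $w_{j-1}\alpha_O$ is a positive multiple of $\beta_j$. Hence $w_j=w_{j-1}s_{\alpha_O}$ lies in the Weyl group of $\Phi$, and it has length $j$. Finally, for all orbits $O$ and $O'$,
\[
(w_N\varpi_O,\alpha_{O'})=(\varpi_O-[P_O],\alpha_{O'})=-\hom(S_{O'},P_O)\leq0 .
\]
So $w_N$ is the longest element, and $N=|\Phi^+|$. Now (2) follows from Lemma \ref{L:index}(3).
\end{proof}

\section{Maximal rigid modules}\label{S:maximal}

\begin{thm}\label{T:maximal}
Let $\La$ have period three and no $\gamma$-loop. Then every maximal rigid module is cluster tilting if and only if $\gamma^2$ fixes every vertex of the quiver of $\La$.
\end{thm}

\begin{proof}
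Suppose that $S$ is simple with $\gamma^2S\ncong S$. Then also $\gamma S\ncong S$. Put
\[
X=\Omega^{-1}S\oplus\gamma S .
\]
Both summands are rigid, since there is no $\gamma$-loop. Moreover,
\[
\Ext^1(\Omega^{-1}S,\gamma S)\cong\underline{\Hom}(S,\gamma S)=0,\qquad D\Ext^1(\gamma S,\Omega^{-1}S)\cong\underline{\Hom}(S,\gamma^2S)=0 .
\]
So $X$ is rigid. By Lemma \ref{L:index}(2), it is a summand of a maximal rigid module $U$. If $U$ were cluster tilting, then $\add(U)$ would be $\gamma$-stable and would contain $S$. This is impossible, because $\Ext^1(\Omega^{-1}S,S)\neq0$.

Conversely, assume that $\gamma^2$ fixes every vertex. Then it fixes each summand $P_i/t_jP_i$ of the module $T$ from Theorem \ref{T:existence}. By Lemma \ref{L:index}(1), it fixes every rigid module.

Let $U$ be maximal rigid. By \eqref{E:duality} we have $\Ext^1(U,\gamma U)=0$, and hence also $\Ext^1(\gamma U,U)\cong\Ext^1(\gamma^2U,\gamma U)=0$. So $\cU=\add(U)$ is $\gamma$-stable. It also contains $\La$.

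For $T'\in\add(T)$, take a left $\cU$-approximation
\[
0\to T'\to U'\to Y\to0 .
\]
Then $\Ext^1(Y,\cU)=0$, so also $\Ext^1(\cU,Y)=0$. As $T'$ is rigid, any map $T'\to Y$ lifts to $U'$. It therefore factors through the approximation. Since $\Ext^1(U',Y)=0$, this shows that $Y$ is rigid. By maximality, $Y\in\cU$.

We now work in the stable category, and write $*$ for the extension product of subcategories. We have just shown that $\add(T)\subseteq\cU[-1]*\cU$. By \eqref{E:resolution} and rigidity of $U$, every object $X$ lies in
\[
\add(T)*\add(T)[1]\subseteq\cU[-1]*\cU*\cU[1].
\]
Assume that $\Ext^1(\cU,X)=0$, or equivalently $\Ext^1(X,\cU)=0$. Choose a triangle $U_1[-1]\to X\to X_1\to U_1$ with $U_1\in\cU$ and $X_1\in\cU*\cU[1]$. Its first map is zero, so $X_1\cong X\oplus U_1$. Next choose a triangle $U_2\to X_1\to U_3[1]\to U_2[1]$ with $U_2,U_3\in\cU$. Its second map is zero, so $X_1$ is a summand of $U_2$. Thus $X\in\cU$, and $U$ is cluster tilting.
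\end{proof}

\begin{corollary}
The mesh algebra of type $\mathbb{G}_2$ has a maximal rigid module which is not cluster tilting.
\end{corollary}

\begin{proof}
Here $\gamma$ permutes three vertices cyclically, by \cite[Lemma 4.3]{EGL}.
\end{proof}

\section{Admissibility of cluster tilting modules}\label{S:admissible}

In this section we assume that $\gamma$ is isomorphic to the twist by an automorphism $\sigma$ of $\La$ with $\sigma^p=\mathrm{id}$, where $p$ is a prime. By \cite[Lemma 4.3]{EGL}, this holds with $p=2$ or $p=3$ for every mesh algebra of non-simply laced Dynkin type. We allow $p$ to be the characteristic of $\bK$.

Let $T$ be any basic cluster tilting module. Let $b_{XZ}$ be the signed number of arrows between the indecomposable summands $X$ and $Z$ in the quiver of $E=\End(T)$. The module $T$ is \emph{admissible} if $b_{XZ}$ and $b_{X,\gamma^cZ}$ never have opposite signs. This is the condition under which \cite[Section 8]{EGL} folds the matrix $(b_{XZ})$ along $\gamma$.

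\subsection{Twisted traces}

\begin{lemma}[cf.\ \cite{Lenzing,Igusa}]\label{L:trace}
Let $E$ be an algebra of finite global dimension, with radical $J$ and an automorphism $\varphi$. Let $\mathrm{tr}\colon E\to\bK$ be a linear map such that
\begin{equation}\label{E:trace}
\mathrm{tr}(xy)=\mathrm{tr}(y\varphi(x))\quad\text{for all }x,y\in E .
\end{equation}
Then $\mathrm{tr}(J)=0$.
\end{lemma}

\begin{proof}
Call a $\bK$-linear endomorphism $f$ of a right $E$-module \emph{semilinear} if $f(mx)=f(m)\varphi(x)$. On a summand of a free module, $f$ is given by a matrix over $E$. Define its trace by applying $\mathrm{tr}$ to the sum of the diagonal entries. By \eqref{E:trace}, the composites $gh$ and $hg$ have the same trace when $g$ is $E$-linear and $h$ is semilinear. As for the Hattori--Stallings trace, it follows that alternating sums over finite projective resolutions define a trace for semilinear endomorphisms of all modules, and that this trace is additive on exact sequences.

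For $r\in J$, the semilinear map $x\mapsto r\varphi(x)$ on $E$ has trace $\mathrm{tr}(r)$. It induces zero on each quotient $J^k/J^{k+1}$. So $\mathrm{tr}(r)=0$.
\end{proof}

\subsection{Loops and $2$-cycles}

\begin{thm}\label{T:admissible}
Let $X$ and $Z$ be indecomposable summands of $T$, and let $c\in\bZ$. Then the quiver of $E$ has no arrow $\gamma^cX\to X$ and no path $\gamma^cX\to Z\to X$ of length two. In particular, $T$ is admissible.
\end{thm}

\begin{proof}
The algebra $E$ has global dimension at most $3$ by \cite{Iyama2}. Write $J=\rad(E)$, and let $e_V$ be the idempotent of a summand $V$, so that $e_VEe_W=\Hom(W,V)$.

Every orbit of summands has size $1$ or $p$. We realise each orbit of size $p$ as the set of twists of one module by the powers of $\sigma$. The twist by $\sigma^c$ then induces an automorphism $\varphi$ of $E$ with $\varphi(e_V)=e_{\gamma^cV}$. Its $p$-th power is the identity on all maps between summands in orbits of size $p$. For $c\equiv0$ modulo $p$ we take $\varphi=\mathrm{id}$.

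{\bf Arrows.} Suppose that $e_X(J/J^2)\varphi(e_X)\neq0$. If $\gamma X\cong X$, we may take $c=0$. Choose a non-zero linear form on this space. If $\varphi\neq\mathrm{id}$, the $p$ translates of the space under $\varphi$ are distinct components of $J/J^2$, and we transport the form to each of them. Extending by zero on all other components, we obtain a $\varphi$-invariant form $\xi$ on $J/J^2$.

Let $\mathrm{tr}$ be $\xi$ on $J$, and zero on the idempotents $e_V$. It is $\varphi$-invariant, and it satisfies $\mathrm{tr}(x)=\sum_V\mathrm{tr}(e_Vx\varphi(e_V))$. These two properties give \eqref{E:trace} when $x$ or $y$ is one of the $e_V$. For $x,y\in J$, both sides of \eqref{E:trace} vanish. This contradicts Lemma \ref{L:trace}.

{\bf Relations.} We claim that the quiver of $E$ has no minimal relation from $\gamma^cV$ to $V$, for any summand $V$. The starting points of the minimal relations ending in $V$ are the summands of $T''$, where
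\[
\Hom(T,T'')\to\Hom(T,T')\to\Hom(T,V)
\]
begins the minimal projective resolution of the simple right $E$-module at $V$.

Suppose $V$ is not projective. By \cite{Iyama1}, this resolution comes from a $2$-almost split sequence
\[
0\to\gamma V\to T''\to T'\to V\to0,
\]
in which $\gamma V\to T''$ is minimal left almost split in $\add(T)$. By the first part of the proof, no $\gamma^cV$ is a summand of $T''$.

Suppose $V$ is projective. Then $T''$ is the kernel of the minimal right $\add(T)$-approximation $T'\to\rad(V)$. By minimality, $T''$ has no injective summand. As $\gamma^cV$ is injective, the claim follows.

Consequently $e_VJ\varphi(e_V)=e_VJ^2\varphi(e_V)$, and multiplication gives an isomorphism
\begin{equation}\label{E:quadratic}
\bigoplus_We_V(J/J^2)e_W\otimes e_W(J/J^2)\varphi(e_V)\longrightarrow e_V(J^2/J^3)\varphi(e_V).
\end{equation}

{\bf Paths of length two.} Suppose that $e_X(J/J^2)e_Z$ and $e_Z(J/J^2)\varphi(e_X)$ are both non-zero. By the first part, $X$ and $Z$ lie in different orbits. If one of them is equivariant, then there is also an arrow $X\to Z$, and we may take $c=0$. As before, we obtain a $\varphi$-invariant form $\xi$ on $J/J^2$ which is non-zero on both of these spaces.

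Using \eqref{E:quadratic}, define
\[
\mathrm{tr}(x)=\sum_V(\xi\otimes\xi)(e_Vx\varphi(e_V))\quad\text{for }x\in J,
\]
and put $\mathrm{tr}(e_V)=0$. Again \eqref{E:trace} holds when $x$ or $y$ is one of the $e_V$. For $x,y\in J$, the invariance of $\xi$ gives
\[
\mathrm{tr}(xy)=\sum_{V,W}\xi(e_Vxe_W)\,\xi(e_Wy\varphi(e_V))=\mathrm{tr}(y\varphi(x)).
\]
By construction $\mathrm{tr}(J^2)\neq0$, which contradicts Lemma \ref{L:trace}.

Finally, if $b_{XZ}$ and $b_{X,\gamma^cZ}$ had opposite signs, there would be a path of length two through $X$ between $Z$ and $\gamma^cZ$. So $T$ is admissible.
\end{proof}

In \cite[Theorem 8.10]{EGL} it is shown that mutation of an admissible cluster tilting module at a non-projective orbit induces Fomin--Zelevinsky mutation of the principal part of its folded exchange matrix. By Theorem \ref{T:admissible}, this holds for all cluster tilting modules of all mesh algebras of non-simply laced Dynkin type.

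\section{An example}\label{S:example}

Over any self-injective algebra, the non-projective summands of a cluster tilting module are permuted by $\cN\Omega^3$. Mutation replaces one orbit of these summands and keeps the others, see \cite[Section 5]{IY}. We now show that mutation need not be transitive.

\subsection{The algebra}

Assume that $\mathrm{char}\,\bK\neq2$, and let $\zeta$ be a primitive fourth root of unity. Let $C$ be the algebra with vertices $a$, $b$ and $j\in\bZ/4$, with one path $p_j\colon a\to j\to b$ for each $j$, and with relations
\[
\sum_j(-1)^jp_j=0=\sum_j\zeta^jp_j .
\]
This is a canonical algebra of tubular type $(2,2,2,2)$. The rotation $j\mapsto j+1$ defines an automorphism $g$ of $C$. Let $\wh C$ be the repetitive category of $C$, with Nakayama automorphism $\nu$, and put
\[
A=\wh C/\langle g\nu^2\rangle .
\]
Then $A$ is self-injective with twelve simple modules.

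\begin{thm}\label{T:example}
The algebra $A$ has a cluster tilting module $T$, and $T'=\Omega T\oplus A$ is also cluster tilting. There is no chain of cluster tilting modules from $T$ to $T'$ in which consecutive modules share a non-projective summand. In particular, $T'$ cannot be reached from $T$ by mutations.
\end{thm}

\subsection{Passing to the derived category}

We use the following known facts. There are triangle equivalences
\[
\underline{\mathrm{mod}}\,\wh C\simeq\mathcal{D}:=D^b(\modu C)\simeq D^b(\mathrm{coh}\,\mathbb{X}),
\]
where $\mathbb{X}$ is a weighted projective line of type $(2,2,2,2)$, see \cite{Happel,GL}. On objects, $\nu$ acts as $\tau[2]$ up to the choice of direction, and $\tau^2$ acts as the identity.

Put $F=\tau[-1]$. Every cluster tilting subcategory of $\mathcal{D}$ is $F$-stable \cite[Proposition 3.4]{IY}. The cluster tilting subcategories are precisely the additive closures of the $F$-orbits of tilting sheaves \cite{BKL}. Each of them has six $F$-orbits of indecomposables.

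Since $\nu^2$ acts on objects as $F^{\pm4}$, a cluster tilting subcategory is $g\nu^2$-stable if and only if it is $g$-stable. It then has finitely many $g\nu^2$-orbits of indecomposables. By \cite[Corollary 2.14]{DI}, push-down therefore gives a bijection from the $g$-stable cluster tilting subcategories of $\mathcal{D}$ to the basic cluster tilting $A$-modules. The non-projective summands correspond to the $g\nu^2$-orbits, and $\cN\Omega^3$ acts on them as $F$.

\subsection{Proof of Theorem \ref{T:example}}

For a class $x\in K_0(C)$, let $y(x)\in\mathbb{Q}^4$ have the coordinates $y_j=x_j-\frac12(x_a+x_b)$. The Euler form $\chi$ of $C$ satisfies $\chi(x,x)=\sum_jy_j^2$. Hence
\[
\chi(X,Y)+\chi(Y,X)=2\,y(X)\cdot y(Y).
\]
The radical of this symmetric form consists of the $\tau$-invariant classes. As $\tau^2$ acts trivially, we get $y(\tau X)=-y(X)$, and so $y(FX)=y(X)$. The automorphism $g$ permutes the coordinates of $y$ cyclically. Thus
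\[
w(X)=\sum_jy_j(X)
\]
is invariant under $F$ and $g$.

Let $\cU$ be a $g$-stable cluster tilting subcategory, and let $X,Y\in\cU$ be indecomposable. After applying powers of $F$, we may assume that $X$ and $Y$ are sheaves. There are no extensions between them, so
\[
2\,y(X)\cdot y(Y)=\hom(X,Y)+\hom(Y,X)\geq0 .
\]
The inequality is strict for $X=Y$. Applying it to all $g^kY$, we obtain
\[
w(X)w(Y)=\sum_{k=0}^3y(X)\cdot y(g^kY)\geq0,
\]
again with strict inequality for $X=Y$. So $w$ is non-zero and of constant sign on the indecomposables of $\cU$. We call this the sign of the corresponding cluster tilting $A$-module. Two cluster tilting modules that share a non-projective summand have the same sign.

The subcategory $\cU_0=\add\{F^kC\mid k\in\bZ\}$ is cluster tilting and $g$-stable. Let $T$ be the corresponding module. Then $T'$ corresponds to $\cU_0[-1]$, which has the opposite sign. So there is no chain from $T$ to $T'$ as in the statement.

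Finally, $g$ has order $4$ and permutes the six $F$-orbits of any $\cU$ as above. So every cluster tilting $A$-module has at least two orbits of non-projective summands under $\cN\Omega^3$. Hence every mutation keeps a non-projective summand, and therefore preserves the sign. \qed

\begin{thebibliography}{99}

\bibitem{Asai} S.~Asai, \emph{The Grothendieck groups and stable equivalences of mesh algebras}, Algebr. Represent. Theory 21 (2018).

\bibitem{Auslander} M.~Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, 1971.

\bibitem{BKL} M.~Barot, D.~Kussin and H.~Lenzing, \emph{The cluster category of a canonical algebra}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES 120 (2014).

\bibitem{BES} J.~Bia\l kowski, K.~Erdmann and A.~Skowro\'nski, \emph{Deformed preprojective algebras of generalized Dynkin type}, Trans. Amer. Math. Soc. 359 (2007).

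\bibitem{BIRS} A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145 (2009).

\bibitem{CB} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. 122 (2000).

\bibitem{DI} E.~Darp\"o and O.~Iyama, \emph{$d$-representation-finite self-injective algebras}, Adv. Math. 362 (2020).

\bibitem{DK} R.~Dehy and B.~Keller, \emph{On the combinatorics of rigid objects in 2-Calabi--Yau categories}, Int. Math. Res. Not. (2008).

\bibitem{Demonet} L.~Demonet, \emph{Categorification of skew-symmetrizable cluster algebras}, Algebr. Represent. Theory 14 (2011).

\bibitem{EGL} K.~Erdmann, S.~Gratz and L.~Lamberti, \emph{Cluster tilting modules for mesh algebras}, arXiv:1904.01369.

\bibitem{EH} K.~Erdmann and T.~Holm, \emph{Maximal $n$-orthogonal modules for selfinjective algebras}, Proc. Amer. Math. Soc. 136 (2008).

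\bibitem{ES} K.~Erdmann and A.~Skowro\'nski, \emph{Periodic algebras}, in: Trends in representation theory of algebras and related topics, EMS, 2008.

\bibitem{GL} W.~Geigle and H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987.

\bibitem{GLS} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. 165 (2006).

\bibitem{Happel} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge University Press, 1988.

\bibitem{Igusa} K.~Igusa, \emph{Notes on the no loops conjecture}, J. Pure Appl. Algebra 69 (1990).

\bibitem{Iyama1} O.~Iyama, \emph{Higher-dimensional Auslander--Reiten theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007).

\bibitem{Iyama2} O.~Iyama, \emph{Auslander correspondence}, Adv. Math. 210 (2007).

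\bibitem{IY} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008).

\bibitem{Lenzing} H.~Lenzing, \emph{Nilpotente Elemente in Ringen von endlicher globaler Dimension}, Math. Z. 108 (1969).

\bibitem{Yurikusa} T.~Yurikusa, \emph{Cluster algebras and Jacobian algebras with dense $g$-fans}, arXiv:2612.24232.

\bibitem{ZZ} Y.~Zhou and B.~Zhu, \emph{Maximal rigid subcategories in 2-Calabi--Yau triangulated categories}, J. Algebra 348 (2011).

\end{thebibliography}

\end{document}
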